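# Optical line shapes of C₆₀ and C₇₀ fullerenes: The error of the bond disorder model and its quantum correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice fluctuation effects in neutral and maximally doped C₆₀ (C₇₀) are studied with quantum nuclei of mass $M$ and exactly treated long-range Coulomb interactions. Under a stability condition and a generic coupling condition, we prove a complete expansion of each absorption line in powers of $M^{-1/4}$. It includes Jahn–Teller multiplets and holds pointwise down to a resolution of the order of a phonon quantum. Static Gaussian bond disorder gives the leading term, with an error $O(M^{-1/4})$, and sampling the exact nuclear density does not improve this order. An explicit correction, built from frozen-lattice quantities, reduces the error to $O(M^{-1/2})$.

## 1. INTRODUCTION

The optical excitations of fullerenes are Frenkel excitons of the π-electrons, broadened by vibrations of the cage. Harigaya and Abe [1] calculated them with the Ohno potential, the Hartree–Fock approximation and single excitation configuration interaction. They replaced the vibrations by static Gaussian disorder of the hopping integrals, with standard deviation $t_{\rm s}$ [2]. From fits to experiments they concluded that this model simulates the broadening well, and that doping roughly halves the Coulomb parameters.

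Averaging over frozen lattices goes back to Williams and Lax [3], and it is now a standard first-principles method [4,5]. It is usually justified by comparing spectral moments within the adiabatic approximation, which excludes degenerate levels [5]. For a single excited surface, formal corrections were derived by Heller and by Hüpper and Eckhardt [6]. Paul and Uribe [7] proved expansions of coherent-state spectral sums for scalar Schrödinger operators.

These results do not cover C₆₀, where every allowed level is degenerate and the absorbing wave packet starts on an intersection of surfaces. Semiclassical shapes of Jahn–Teller bands are known [8], and wave packets have been propagated through particular types of crossing [9]. We know of no remainder estimate for the absorption line of a general multiplet.

The purpose of this article is to prove such an estimate to all orders, and to find the term that bond disorder misses. No adiabatic, Condon or Hartree–Fock approximation is made.

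The model is the following, with $\hbar=1$:

$$H=-\frac1{2M}\Delta_q+\frac12\,q\cdot Kq+H_e+B(q),\qquad B(q)=\sum_{b=1}^n q_bB_b .$$

Here $H_e$ is the full many-electron Hamiltonian on the singlet states. It contains the hopping and the Ohno interaction with parameters $U$ and $V$. The matrix $K>0$ describes the σ-bonds, and $B(q)$ is the linear change of the hoppings under a displacement $q$. The dipole component $D$ is independent of $q$. The proofs use only that $H_e$, $B_b$ and $D$ are finite real symmetric matrices.

Let $e(q)$ be the lowest eigenvalue of $H_e+B(q)$, and let $\phi_0(q)$ be a normalized eigenvector. We assume a stable closed shell.

**(A)** The eigenvalue $e(0)=0$ is simple, and $\langle\phi_0,B_b\phi_0\rangle=0$ for $\phi_0=\phi_0(0)$. The surface $\frac12q\cdot Kq+e(q)$ has its only global minimum at $q=0$, with Hessian $K_*>0$.

The last condition holds for sufficiently stiff σ-bonds, since $e(q)\ge-C|q|^2$. We also take $\langle\phi_0,D\phi_0\rangle=0$, as symmetry requires in both molecules.

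The next two sections give the result and its proof. The two sections after them treat the neutral and doped systems.

## 2. EXACT AND FROZEN-LATTICE SPECTRA

Put $\varepsilon=M^{-1/4}$, $q=\varepsilon x$ and $p=-i\nabla_x$. Then

$$H=H_e+\varepsilon B(x)+\varepsilon^2N,\qquad N=\tfrac12(p^2+x\cdot Kx).$$

Line widths are of order $\varepsilon$, and phonon quanta are of order $\varepsilon^2$.

Let $\Omega$ and $\zeta$ be the ground state and energy of $\frac12(p^2+x\cdot K_*x)$. The density $\Omega^2$ is Gaussian with covariance $\Gamma=\frac12K_*^{-1/2}$, and $\mathbb E$ denotes the average over it. Let $e_k$ be the Taylor term of $e$ of degree $k$. Define the odd cubic polynomial $h$ by

$$\mathcal N(h\Omega)=-e_3\Omega,\qquad \mathcal N=N+e_2-\zeta=\tfrac12(p^2+x\cdot K_*x)-\zeta. \tag{1}$$

Let $\Psi$ and $E_g$ be the exact ground state and energy of $H$. The **exact spectrum** $\mu$ is the spectral measure of $H-E_g$ in the vector $D\Psi$. The absorption is proportional to $\mu$ times the photon energy.

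For a **frozen-lattice spectrum**, we take the spectral measure of

$$Y(q)=H_e+B(q)-e(q)$$

in the vector $D\phi_0(q)$, and average it over $q=\varepsilon x$ with a density $\rho(x)$. The choice $\rho=\Omega^2$ gives the Gaussian bond disorder spectrum $\nu_G$. The exact nuclear density $\rho=|\Psi(x)|^2$ gives $\nu_*$.

Fix a level $E>0$ of $H_e$, of any degeneracy, with projection $P$. Put

$$\phi=PD\phi_0,\qquad A_b=PB_bP,\qquad A(x)=\sum_bx_bA_b .$$

The level is called *allowed* if $\phi\ne0$. Our second assumption is that some displacement shifts the whole multiplet.

**(B)** There are $v\in\mathbb R^n$ and $\gamma>0$ with $A(v)=-\gamma P$.

Section 4 shows that (B) holds for generic Coulomb strengths.

Choose $\delta_0>0$ smaller than half the distance from $E$ to the other levels. For each $\sigma\in\{\mu,\nu_*,\nu_G\}$, the line is described by

$$\sigma_E(g)=\int_{|E'-E|<\delta_0}g\Big(\frac{E'-E}{\varepsilon}\Big)\,d\sigma(E').$$

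We write test functions as $g(z)=\int\hat g(\tau)e^{-i\tau z}d\tau$. If $\lambda_i$ and $|i\rangle$ are the eigenvalues and eigenvectors of $A(x)$, define

$$Q(g)=\frac12\sum_b\mathbb E\sum_{i,j,l}g[\lambda_i,\lambda_j,\lambda_j,\lambda_l]\,\langle\phi|i\rangle\langle i|A_b|j\rangle\langle j|A_b|l\rangle\langle l|\phi\rangle. \tag{2}$$

The square bracket is the third divided difference, which stays finite at level crossings.

**Theorem.** *Assume (A) and (B). There are $c>0$ and Schwartz functions $f_k^\sigma$ such that, for every $m\ge1$ and all small $\varepsilon$,*

$$\Big|\sigma_E(g)-\sum_{k<m}\varepsilon^k\int g\,f_k^\sigma\Big|\le C_m\varepsilon^m\|g\|_{L^1} \tag{3}$$

*whenever $g\in L^1$ and $\hat g$ is supported in $[-c/\varepsilon,c/\varepsilon]$. The leading term $f_0$ is the same for the three spectra, and*

$$\int g f_0=\mathbb E\langle\phi,g(A)\phi\rangle, \tag{4}$$

$$\int g\,(f_1^\mu-f_1^{\nu_*})=Q(g),\qquad \int g\,(f_1^{\nu_*}-f_1^{\nu_G})=2\,\mathbb E\big[h\,\langle\phi,g(A)\phi\rangle\big]. \tag{5}$$

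Only the $L^1$ norm of $g$ enters (3). We may therefore take for $g$ a normalized spectrometer function, centered anywhere, whose width in energy is of order $\varepsilon^2$. In this sense (3) is a pointwise statement about the line.

**Corollary.** *(a) Under the same assumptions, and for the same $g$,*

$$\Big|\mu_E(g)-(\nu_G)_E(g)-\varepsilon\Big\{Q(g)+2\,\mathbb E\big[h\langle\phi,g(A)\phi\rangle\big]\Big\}\Big|\le C M^{-1/2}\|g\|_{L^1}.$$

*(b) Suppose that there are allowed levels and that all of them satisfy (B). Then, for $\nu=\nu_*$ and large $M$,*

$$c'M^{-1/4}\le\sup_{E'}\big|\mu(-\infty,E']-\nu(-\infty,E']\big|\le CM^{-1/4}$$

*with $c'>0$. For $\nu=\nu_G$ the upper bound always holds, and the lower bound holds if $e_3=0$.*

The correction in (a) needs no nuclear dynamics. It is an average over the Gaussian samples already used in the bond disorder calculation.

## 3. DERIVATION

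We first expand the dipole correlation function at short times. We then show that it stays negligible up to a time comparable with a vibrational period. The second part uses a positive commutator argument in the spirit of Mourre and of minimal velocity estimates [10]. It never diagonalizes the multiplet, so crossings inside the multiplet cause no difficulty.

Let $\mathcal P$ be the space of vector-valued polynomials times $\Omega$. The symbol $O(\varepsilon^\infty)$ means $O(\varepsilon^m)$ for every $m$. Formal series are always truncated at a sufficiently high finite order.

### Step 1: Reduction to one level

We use Bloch's recursion, as in high-order Born–Oppenheimer theory [11]. Let $L=\sum_k\varepsilon^kL_k$, with $L_0=H_e-E$ and $L_1=B(x)$. The remaining $L_k$ are scalar differential operators with polynomial coefficients.

Let $S$ be the inverse of $L_0$ on $\operatorname{Ran}(1-P)$, extended by zero. Set $J_0=P$ and

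$$G_k=P\sum_{j=1}^kL_jJ_{k-j},\qquad J_k=S\Big(\sum_{j=1}^{k-1}J_{k-j}G_j-\sum_{j=1}^kL_jJ_{k-j}\Big).$$

Comparing the $P$ and $1-P$ components at each order gives

$$LJ=JG,\qquad J=\sum_{k\ge0}\varepsilon^kJ_k,\quad G=\sum_{k\ge1}\varepsilon^kG_k .$$

All these operators preserve $\mathcal P$. The first terms are

$$J_1=-SBP,\qquad G_1=A,\qquad G_2=L_2P-PBSBP. \tag{6}$$

### Step 2: The ground state

Apply Step 1 to $L=H$ at the ground level, and call the reduced inverse $S_0$. Then $G_1=0$, $G_2=N+e_2$ and $G_3=\langle\phi_0,BS_0BS_0B\phi_0\rangle=e_3$.

The operator $\mathcal N$ is invertible on the part of $\mathcal P$ orthogonal to $\Omega$. Rayleigh–Schrödinger theory therefore gives approximate eigenvectors of $H$ in $\mathcal P$ to every order. Their energies are $\varepsilon^2\zeta+O(\varepsilon^4)$.

To identify them with $\Psi$, we bound the second eigenvalue of $H$. By (A), there is a smooth bounded function $\widetilde W\le\frac12q\cdot Kq+e(q)$ that equals the right side near $0$ and has a positive infimum outside each neighborhood of $0$. Then

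$$H\ge T+Y(\varepsilon x),\qquad T=\tfrac12\varepsilon^2p^2+\widetilde W(\varepsilon x).$$

For such a potential, Simon's theorem [12] states that each low-lying eigenvalue of $T/\varepsilon^2$ converges to the corresponding eigenvalue of the harmonic approximation. The two lowest limits are $\zeta$ and $\zeta+\omega_1$, where $\omega_1>0$ is the smallest frequency. It follows that the ground state $\chi$ of $T$ tends to $\Omega$.

Take a unit vector orthogonal to $\chi\phi_0$. Write it as $\chi\xi+\psi'$, where $\xi\perp\phi_0$ and every component of $\psi'$ is orthogonal to $\chi$. There are two cases.

- If $\|\psi'\|\ge\frac12$, then $\langle T\rangle\ge\varepsilon^2(\zeta+\omega_1/4-o(1))$.
- If $\|\psi'\|<\frac12$, then $\|\xi\|\ge\sqrt3/2$. The gap of $Y(q)$ near $q=0$ gives $\langle Y\rangle\ge{\rm const}\,(\|\xi\|-\|\psi'\|-o(1))^2$, which is of order one.

By the min–max principle, the second eigenvalue of $H$ exceeds $\varepsilon^2(\zeta+\omega_1/5)$. Hence $E_g$ and $\Psi$ have complete expansions, the latter in norm with coefficients in $\mathcal P$. They begin with

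$$E_g=\varepsilon^2\zeta+O(\varepsilon^4),\qquad \Psi=\Omega\big[\phi_0+\varepsilon(h\phi_0-S_0B\phi_0)\big]+O(\varepsilon^2). \tag{7}$$

The vectors $\rho^{1/2}\phi_0(\varepsilon x)$ have expansions of the same kind. To see this, use Taylor's formula on $|x|\le\varepsilon^{-\delta}$, with $\delta$ small depending on the order, and discard the Gaussian tail. Through order $\varepsilon$ they equal (7) for $\nu_*$, and (7) without $h$ for $\nu_G$.

### Step 3: Isolation of the line

From now on, $L$ and the initial vector $\Phi$ are as follows.

- For $\mu$: $L=H-E_g-E$, so that $L_2=N-\zeta$, and $\Phi=D\Psi$.
- For the frozen spectra: $L=Y(\varepsilon x)-E$, so that $L_k=-e_k$ for $k\ge2$, and $\Phi=\rho^{1/2}D\phi_0(\varepsilon x)$.

In the frozen case the Taylor remainder of $e$ is bounded globally by $C|q|^m$. It is therefore harmless on Gaussian vectors.

Construct $J$ for every level $E'$ of $H_e$. The sum of these series is $1+O(\varepsilon)$, which is formally invertible. Thus, for any $m$,

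$$\Phi=\sum_{E'}u_{E'}+O(\varepsilon^m),\qquad u_{E'}=J_{E'}w_{E'},$$

where the coefficients of $w_{E'}$ lie in $\mathcal P$ and take values in the corresponding eigenspace.

Since $LJ=JG$ and $G=O(\varepsilon)$, we have

$$\|(L+E-E')^ju_{E'}\|=O(\varepsilon^j),\qquad j\le m. \tag{8}$$

By Chebyshev's inequality, the spectral projection of $L$ on $(-\delta_0,\delta_0)$ maps $\Phi$ to $u=u_E$ up to $O(\varepsilon^m)$. Consequently, uniformly in $\tau$,

$$F(\tau):=\sigma_E(e^{-i\tau z})=\langle u,e^{-i\tau L/\varepsilon}u\rangle+O(\varepsilon^m). \tag{9}$$

We write $w_E=w_0+\varepsilon w_1+\cdots$, where $w_0=\Omega\phi$.

### Step 4: Short times

Solve $i\partial_\tau w=(A+\varepsilon G_2+\cdots)w$ by the Dyson series around $e^{-i\tau A(x)}$. Each derivative of this unitary matrix is bounded by a power of $|\tau|$, uniformly in $x$. Hence the Schwartz seminorms of every term grow at most polynomially in $\tau$. Duhamel's formula and $LJ=JG$ then give

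$$F(\tau)=\sum_{k<m}\varepsilon^kF_k(\tau)+O\big(\varepsilon^m(1+|\tau|)^{\ell_m}\big) \tag{10}$$

for some exponents $\ell_m$.

Each $F_k$ is a finite sum of time-ordered integrals. Their integrands are matrix elements, between vectors of $\mathcal P$, of products of differential operators and factors $e^{-is_jA}$ with $\sum_js_j=\tau$.

To estimate them, put

$$y=\frac{v\cdot\Gamma^{-1}x}{v\cdot\Gamma^{-1}v},\qquad x'=x-yv .$$

The Gaussian variables $y$ and $x'$ are independent. By (B), $e^{-isA(x)}=e^{i\gamma sy}e^{-isA(x')}$. The dependence of each integrand on $y$ is therefore $e^{i\gamma\tau y}$ times a polynomial times a Gaussian. Integration over $y$ shows that $F_k$ and all its derivatives are bounded by polynomials times $e^{-{\rm const}\,\tau^2}$. Thus $F_k$ is the Fourier transform of a Schwartz function $f_k^\sigma$.

Since $PJ_1=0$, the first two terms are $F_0=\langle w_0,e^{-i\tau A}w_0\rangle$, which is (4), and

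$$F_1=\langle w_1,e^{-i\tau A}w_0\rangle+\langle w_0,e^{-i\tau A}w_1\rangle-i\int_0^\tau\langle w_0,e^{-i(\tau-s)A}G_2e^{-isA}w_0\rangle\,ds .$$

The two frozen spectra have the same $G_2$, and their vectors $w_1$ differ by $h\Omega\phi$. This proves the second formula of (5).

The spectra $\mu$ and $\nu_*$ have the same $w_1$. By (6), their operators $G_2$ differ by $\mathcal N$. Integration by parts gives $\langle\Omega f,\mathcal N\Omega f'\rangle=\frac12\mathbb E[\nabla\bar f\cdot\nabla f']$, and so

$$F_1^\mu-F_1^{\nu_*}=-\frac i2\sum_b\int_0^\tau\mathbb E\big\langle\phi,(\partial_be^{-i(\tau-s)A})(\partial_be^{-isA})\phi\big\rangle\,ds .$$

Insert $\partial_be^{-isA}=-i\int_0^se^{-irA}A_be^{-i(s-r)A}dr$ for both derivatives. The resulting integral over a simplex is the Hermite–Genocchi formula for the third divided difference of $e^{-i\tau z}$. The right side is therefore $Q(e^{-i\tau z})$, which proves the first formula of (5).

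It remains to show that, for some $c>0$ and every $m$,

$$|F(\tau)|\le C_m(|\tau|^{-m}+\varepsilon^m),\qquad1\le|\tau|\le c/\varepsilon. \tag{11}$$

Since $F(-\tau)=\overline{F(\tau)}$, we take $\tau>0$.

### Step 5: Long times for a frozen lattice

Near $q=0$ there is an analytic isometry from $\operatorname{Ran}P$ onto the spectral subspace of $Y(q)$ near $E$ [13]. It turns $Y(q)-E$ into a Hermitian matrix $A(q)+R(q)$, with $R(q)=O(|q|^2)$.

At a cost $O(\varepsilon^m)$, replace $\rho$ by its polynomial-times-Gaussian expansion, smoothly cut off to small $|\varepsilon x|$. Then $F(\tau)$ is an integral over $x$ of $e^{i\gamma\tau y}$ times a smooth matrix element of $e^{-i\tau X}$, where

$$X=A(x')+R(\varepsilon x)/\varepsilon .$$

All $y$-derivatives of $X$ are $O(\varepsilon(1+|x|))$. For $\tau\le1/\varepsilon$, Duhamel's formula thus bounds the $y$-derivatives of $e^{-i\tau X}$ by polynomials in $|x|$, uniformly in $\tau$ and $\varepsilon$. Repeated integration by parts in $y$ gives (11).

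### Step 6: Long times for the quantum lattice

By (B), the excited molecule feels a force along $v$. We show that the momentum $p_v=v\cdot p$ grows, so that the packet cannot overlap its initial state.

Fix $1\le\tau\le c/\varepsilon$. For $0\le s\le\tau$ and $j\le m$ put

$$u_j(s)=e^{-isL/\varepsilon}L^ju,\qquad \theta=\tau^{-1/2},\qquad Z=\theta\Big(p_v-\frac{\gamma s}2+\frac{\gamma\tau}4\Big).$$

Let $\beta={\rm sech}$, so that $|\beta'|\le\beta$ and $|\beta''|\le\beta$. Put $\xi_j=\beta(Z)u_j(s)$.

*The phonon energy stays small.* Let $\Lambda=(N+1)^{1/2}$. A ladder operator $a$ of $N$ has matrix elements $O(\Lambda)$ and changes $\Lambda$ by $O(1/\Lambda)$. Hence

$$\|e^{\alpha\Lambda}ae^{-\alpha\Lambda}-a\|\le C\alpha,\qquad0\le\alpha\le1 .$$

Both $H_e$ and $N$ commute with $\Lambda$. Gronwall's inequality, applied first with $\min(\Lambda,\Lambda_0)$ in place of $\Lambda$, gives

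$$\|e^{\alpha\Lambda}e^{-isL/\varepsilon}e^{-\alpha\Lambda}\|\le e^{C\alpha s},\qquad\|e^{\alpha\Lambda}e^{i\eta p_v}e^{-\alpha\Lambda}\|\le e^{C\alpha|\eta|}.$$

Vectors in $\mathcal P$ lie in the domain of $e^{\alpha\Lambda}$, and the Fourier transforms of $\beta$ and $\beta'$ decay exponentially. For a small fixed $\alpha$, the vectors $\xi=\beta(Z)u_j(s)$ and $\xi=\beta'(Z)u_j(s)$ therefore satisfy

$$\|e^{\alpha\Lambda}\xi\|\le C_me^{C\alpha s}.$$

Given $0<r\le1$, choose $c$ with $Cc<r/2$. The part of $\xi$ with $\varepsilon\Lambda>r$ is then exponentially small in $1/\varepsilon$, even after multiplication by $\Lambda^2$. Thus

$$\|\varepsilon\Lambda\xi\|+\|\varepsilon^2\Lambda^2\xi\|\le2r\|\xi\|+O(\varepsilon^\infty). \tag{12}$$

*The packet stays in the multiplet.* Direct calculation gives

$$[L,\beta(Z)]=i\varepsilon\theta\big(B(v)+\varepsilon v\cdot Kx\big)\beta'(Z)+\tfrac12\varepsilon^2\theta^2(v\cdot Kv)\beta''(Z).$$

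With (12), this yields $\|L\xi_j\|\le\|\xi_{j+1}\|+C\varepsilon\|\xi_j\|+O(\varepsilon^\infty)$ for $j<m$. Now $H_e-E=L-\varepsilon B(x)-\varepsilon^2N+E_g$ is invertible on $\operatorname{Ran}(1-P)$. Using (12) again,

$$\|(1-P)\xi_j\|\le C(r+\varepsilon)\|\xi_j\|+C\|\xi_{j+1}\|+O(\varepsilon^\infty). \tag{13}$$

*The momentum grows.* Let $n_j(s)=\langle u_j,(1-\tanh Z)u_j\rangle\ge0$. The Heisenberg equation gives exactly

$$n_j'=\theta\big\langle\xi_j,\big(B(v)+\varepsilon v\cdot Kx+\tfrac\gamma2\big)\xi_j\big\rangle .$$

By (B), $\langle\xi_j,B(v)\xi_j\rangle\le-\gamma\|\xi_j\|^2+C\|\xi_j\|\,\|(1-P)\xi_j\|$. Insert (12) and (13), and choose $r$ small. This choice fixes $c$ and does not depend on $m$. For small $\varepsilon$ we obtain

$$n_j'\le\theta\Big(-\frac\gamma8\|\xi_j\|^2+C_1\|\xi_{j+1}\|^2\Big)+O(\varepsilon^\infty).$$

Multiply by $(8C_1/\gamma)^j$ and sum over $j<m$. The sum telescopes. Its last term is controlled by $\|\xi_m\|\le\|L^mu\|=O(\varepsilon^m)$, from (8). Integration up to $\tau\le c/\varepsilon$ gives

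$$n_0(\tau)\le C_m\sum_{j<m}n_j(0)+O(\varepsilon^{2m-1}).$$

At $s=0$, the weight $1-\tanh Z$ is at most $2e^{-\gamma\sqrt\tau/4}$ wherever $p_v\ge-\gamma\tau/8$. The vectors $L^ju$ have Gaussian momentum tails, uniformly in $\varepsilon$. Hence $n_j(0)=O(\tau^{-\infty})$.

At $s=\tau$, the weight is at least $1$ wherever $p_v\le\gamma\tau/4$. The part of $u_0(\tau)$ in this region thus has norm $O(\tau^{-\infty})+O(\varepsilon^{m-1/2})$. The part of $u$ outside this region has norm $O(\tau^{-\infty})$. Since $m$ is arbitrary, (9) now gives (11).

### Step 7: Conclusion

Use (10) at order $m+1$ for $|\tau|\le\varepsilon^{-\delta}$, where $\delta=1/(\ell_{m+1}+2)$. For $\varepsilon^{-\delta}\le|\tau|\le c/\varepsilon$, both $F$ and every $F_k$ are $O(\varepsilon^\infty)$. Together these give

$$\Big|F(\tau)-\sum_{k<m}\varepsilon^kF_k(\tau)\Big|\le\frac{C_m\varepsilon^m}{(1+|\tau|)^2},\qquad|\tau|\le c/\varepsilon .$$

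Integrate against $\hat g$, using $|\hat g|\le\|g\|_{L^1}/2\pi$. This proves (3) and completes the proof of the Theorem. ∎

### Proof of the Corollary

Part (a) is (3) with $m=2$, combined with (5).

For (b), Step 3 shows that the weight outside the windows of the allowed levels is $O(\varepsilon^2)$. Inside such a window, take an interval $I\subset[-\delta_0/\varepsilon,\delta_0/\varepsilon]$. Selberg's construction [14] provides functions $g_-\le1_I\le g_+$ with Fourier support in $[-c/\varepsilon,c/\varepsilon]$ and $\int(g_+-g_-)=4\pi\varepsilon/c$.

Their $L^1$ norms are $O(1/\varepsilon)$. Hence (3) with $m=2$ gives $\sigma_E(1_I)=\int_If_0+O(\varepsilon)$ for all three spectra. This proves the upper bound.

For the lower bound, (2) gives

$$Q(e^{-i\tau z})=\frac{(-i\tau)^3}{12}\sum_b\|A_b\phi\|^2+O(\tau^4).$$

The sum is positive by (B). So there is a fixed Schwartz function $g$, with $\hat g$ compactly supported, such that $Q(g)\ne0$. By the Theorem,

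$$\mu_E(g)-(\nu_*)_E(g)=\varepsilon Q(g)+O(\varepsilon^2).$$

Integration by parts bounds the modulus of the left side by $2\|g'\|_{L^1}$ times the supremum in (b). If $e_3=0$, then $h=0$, and the same argument applies to $\nu_G$. ∎

## 4. NEUTRAL C₆₀ AND C₇₀

We first verify (B). Fix the equilibrium hoppings and the ratio $U/V$. Up to a constant, $H_e=T_0+\kappa W_C$, where $T_0$ is the hopping term and $\kappa$ scales the Ohno interaction $W_C$. We suppose that some displacement multiplies all hoppings by a common factor. This is the case when there is one lattice coordinate per bond.

**Proposition.** *Consider a bounded interval of $\kappa$ on which the ground state lies on the analytic branch issuing from a nondegenerate Hückel ground state. For all but finitely many $\kappa$ in this interval, every excited level satisfies (B).*

*Proof.* By Rellich's theorem [13], the eigenvalues and eigenprojections form analytic branches in $\kappa$. Exclude the finitely many crossings of distinct branches. Differentiating the eigenvalue equation shows that $PW_CP$ equals the derivative of the eigenvalue times $P$.

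For the uniform displacement we have $B(v)=T_0-\langle\phi_0,T_0\phi_0\rangle$. If $E(\kappa)$ is the excitation energy, it follows that

$$A(v)=\Big(E-\kappa\frac{dE}{d\kappa}\Big)P .$$

The coefficient is analytic, and it equals $E(0)>0$ at $\kappa=0$. It therefore has finitely many zeros in the interval. Reversing $v$ if necessary gives (B). ∎

Thus the Theorem does not require weak Coulomb interactions.

We next evaluate the line shapes, summed over the three polarizations. Suppose that $\phi_0$ is totally symmetric and that the level is irreducible, with dimension $d$ and total intensity $I$. By Schur's lemma, the sum of $|\phi\rangle\langle\phi|$ over polarizations is $(I/d)P$. Hence $f_0$ is $I$ times the mean normalized eigenvalue density of the Gaussian matrix $A$.

**C₆₀.** The allowed levels are $T_{1u}$, whose symmetric square is $A_g+H_g$. Thus $A=a+A^H$, where $a$ is a scalar Gaussian of variance $s_A^2$. The traceless part $A^H$ is an independent isotropic Gaussian matrix, and we put $s_H^2=\mathbb E\operatorname{tr}(A^H)^2/3$. The eigenvalues are

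$$\lambda_j=a+r\cos(\vartheta-2\pi j/3),\qquad j=0,1,2,$$

where $(r,\vartheta)$ has density proportional to $r^4|\sin3\vartheta|\,e^{-5r^2/4s_H^2}$. This is the semiclassical triplet band [8], which the Theorem identifies as the limit of the exact spectrum.

To find the correction, define

$$k_A=\sum_b(\operatorname{tr}A_b/3)^2,\qquad k_H=\sum_b\operatorname{tr}(A_b^H)^2/3 .$$

For an orthonormal basis of traceless symmetric $3\times3$ matrices, the squares of a given diagonal entry sum to $2/3$. The squares of a given off-diagonal entry sum to $1/2$. Isotropy therefore gives, in any orthonormal frame,

$$\sum_b(A_b)_{jj}^2=k_A+\tfrac25k_H,\qquad\sum_b(A_b)_{ij}^2=\tfrac3{10}k_H\quad(i\ne j).$$

Equation (2) becomes

$$Q(g)=\frac I6\,\mathbb E\Big[\frac{k_A+\frac25k_H}{6}\sum_jg'''(\lambda_j)+\frac{3k_H}{10}\sum_{i\ne j}g[\lambda_i,\lambda_i,\lambda_j,\lambda_j]\Big]. \tag{14}$$

The second sum couples different Jahn–Teller sheets. It is absent if each sheet is corrected separately by the single-surface formulas [6].

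The independent bond disorder of [1] is the special case in which the hopping covariance is $t_{\rm s}^2$ times the identity. It fixes the ratio $s_H/s_A$. In general the two widths are set separately by the $A_g$ and $H_g$ phonons, through $\Gamma$.

**C₇₀.** The allowed levels are $A_2''$ and $E_1'$. For $E_1'$ the symmetric square is $A_1'+E_2'$. The eigenvalues are then $a\pm r$, where $a$ is Gaussian and $r$ is an independent Rayleigh variable.

For $A_2''$ the function $f_0$ is Gaussian, with some variance $s^2$, and (5) gives

$$f_1^\mu-f_1^{\nu_*}=-\frac{k}{12}f_0''',\qquad k=\sum_bA_b^2 .$$

To leading order, this moves the maximum of the envelope $f_0+\varepsilon f_1$ down in energy by $\varepsilon^2k/4s^2$. For a single mode this is half a phonon quantum, as in the familiar Poisson progression.

## 5. MAXIMALLY DOPED C₆₀ AND C₇₀

The number of electrons plays no role in the proofs. The Theorem, the Proposition and the line shapes therefore apply to closed-shell C₆₀⁶⁻ and C₇₀⁶⁻, with their own force matrix $K_*'$.

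The Theorem also fixes the disorder strength. If the hoppings change by $\delta t=\mathsf Tq$, their covariance at leading order is

$$\tfrac12M^{-1/2}\,\mathsf T K_*^{-1/2}\,\mathsf T^{\top}.$$

Suppose that doping leaves $\mathsf T$ unchanged and that $K_*'\ge\eta^2K_*$. The square root is operator monotone, so $K_*'^{-1/2}\le\eta^{-1}K_*^{-1/2}$. The variance of each hopping can thus grow by at most the factor $1/\eta$.

The fits of [1] give $t_{\rm s}=0.09\times1.8$ eV for the neutral systems and $t_{\rm s}=0.20\times2.0$ eV for the doped ones. The ratio of variances is about $6.1$. If both values were zero-point amplitudes, we would need $\eta^2<1/37$. Some deformation of the cage would then have to soften by a factor of more than 37.

The measured intramolecular frequencies of C₆₀ change only by several percent on doping [15]. This indicates that the larger fitted value contains broadening from sources other than zero-point motion of the cage.

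## 6. DISCUSSION

We have turned the bond disorder description of lattice fluctuations into the first term of a controlled expansion for interacting electrons and quantum nuclei. Its relative error is $O(M^{-1/4})$, and the term $Q$ remains even when the nuclear density is exact. Adding the terms (5) reduces the error to $O(M^{-1/2})$.

The order of the resolution in the Theorem cannot be improved in general. A displaced oscillator has a comb spectrum with spacing $\varepsilon^2\omega$. Its correlation function returns to full modulus at $\tau=2\pi/\varepsilon\omega$, whereas every $F_k$ is negligible there.

The results concern an isolated molecule at zero temperature, and they are asymptotic in $M$. The constants depend on the electronic level spacings and on $\gamma$, and we have not evaluated them. In real fullerenes neighboring lines overlap and phonon quanta reach about 0.2 eV. We therefore claim no numerical error bar at the carbon mass.

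We have not refitted $U$ and $V$, and we neither confirm nor exclude their halving upon doping. Fits of these parameters to peak positions with static disorder omit the shifts contained in $Q$, which are of the order of a phonon quantum. Equations (2) and (14) allow those shifts to be included without propagating the nuclei.
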